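\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\kb}{\overline k}
\newcommand{\Fb}{\overline F}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title{Uniform boundedness for Brauer groups in arbitrary one-parameter families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cadoret and Charles bounded the $\ell$-primary Galois-invariant Brauer classes in smooth proper families over a curve, for the fibers that satisfy the Tate conjecture. We drop smoothness and properness, work modulo divisible classes instead of assuming the Tate conjecture, and determine exactly which families admit a uniform bound. All families with rational singularities do. A pencil of log canonical quartic surfaces over $\Q$ does not.
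\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $k$ be a finitely generated field of characteristic zero and let $\ell$ be a prime. By a variety we mean a separated scheme of finite type over a field. The Brauer group $\Br(Y)$ of a variety $Y$ is the torsion subgroup of $H^2(Y,\Gm)$. If $Y$ is defined over a finite extension $K$ of $k$, with absolute Galois group $\Gamma_K$, then
$$\Br(Y_{\kb})^{\Gamma_K}[\ell^\infty]$$
is the direct sum of a divisible group and a finite group. We write $\beta_\ell(Y)$ for the order of the finite summand. Thus $\beta_\ell(Y)$ is the order of the whole group whenever that group is finite. This is the case if $Y$ is smooth, proper and satisfies the $\ell$-adic Tate conjecture for divisors.

Let $\pi:X\to S$ be a smooth proper morphism to a curve over $k$. Cadoret and Charles \cite[Theorem 1.2.1]{CC} proved that $\beta_\ell(X_s)$ is bounded as $s$ runs through the points of bounded degree whose fiber satisfies the Tate conjecture. They also gave a variant without this conjecture at Galois-generic points \cite[Theorem 3.5.1]{CC}. Their results extend those of V\'arilly-Alvarado--Viray \cite{VAV}. They have since been transposed to positive characteristic by Ambrosi \cite{Amb}, adapted to cycles of higher codimension by Cadoret--Pirutka \cite{CP}, and reproved for $K3$ surfaces of Picard rank at least $19$ by Bragg--Brakkee--V\'arilly-Alvarado \cite{BBV}. These works concern smooth proper fibers. For open varieties, see \cite[\S 6]{CTS} for finiteness results on a single smooth variety and \cite{BL} for a uniform bound on certain log $K3$ surfaces.

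\subsection{} We settle the problem for an arbitrary family of varieties over a curve. There is exactly one obstruction, and it comes from Kummer theory.

From now on, $S$ is a smooth, separated, geometrically connected curve over $k$, with function field $F$. By Lemma \ref{lem:single}, the case of any curve reduces to this one. Consider the following data:
\begin{itemize}
\item a finite extension $F'$ of $F$, with field of constants $k'$;
\item a group $G$ over $k'$, written additively, which is either $\Gm$ or an elliptic curve;
\item a nonconstant point $f\in G(F')$, and an element $c$ of $\widehat{G(k')}=\varprojlim G(k')/\ell^n$.
\end{itemize}
The difference of Kummer classes $\kappa(f)-\kappa(c)\in H^1(\Gamma_{F'},T_\ell G)$ defines an extension
$$0\to V_\ell G\to\cK(f,c)\to\Q_\ell\to 0$$
of representations of $\Gamma_{F'}$, which we call a \emph{Kummer representation}. We say that a morphism of varieties $\pi:X\to S$ is \emph{of Kummer type at $\ell$} if, for some such data, there is a $\Gamma_{F'}$-equivariant linear map
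$$\Sym^2\cK(f,c)\to H^2(X_{\Fb},\Q_\ell(1))$$
of rank at least $2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\pi:X\to S$ be any morphism of varieties over $k$. The following are equivalent.
\begin{enumerate}
\item For every $d\geq1$ there is a constant $C_d$ such that $\beta_\ell(X_s)\leq C_d$ for every extension $K/k$ of degree at most $d$ and every $s\in S(K)$.
\item The morphism $\pi$ is not of Kummer type at $\ell$.
\end{enumerate}
\end{theorem}

Condition (2) can often be read from the singularities of the generic fiber.

\begin{corollary}\label{cor:rational}
Let $\pi:X\to S$ be a morphism of varieties, not necessarily proper. The bound (1) of Theorem \ref{thm:main} holds for every $\ell$ in each of the following cases.
\begin{enumerate}
\item[(a)] The variety $X_{\Fb}$ is smooth or, more generally, has rational singularities.
\item[(b)] The variety $X_{\Fb}$ is a normal surface, with a resolution whose exceptional divisor has simple normal crossings, has no cycle in its dual graph, and has no component dominating an elliptic curve defined over $\kb$.
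\end{enumerate}
\end{corollary}

The smooth proper case of (a) contains the main theorem of \cite{CC}. Some condition on the singularities is needed, even if the fibers are normal and projective and all the groups involved are finite.

\begin{theorem}\label{thm:example}
There is a pencil of quartic surfaces $Y_t\subset\PP^3_\Q$ with the following properties. For every $n\geq1$, the surface $Y=Y_{3^n}$ is normal and has a single singular point, which is log canonical. The group $\Br(Y_{\overline\Q})^{\Gamma_K}$ is finite for every number field $K$, and
$$\Br(Y_{\overline\Q})^{\Gamma_\Q}\simeq\Z/2\times\Z/n.$$
\end{theorem}

The proof in \cite{CC} rests on the uniform open image theorem of Cadoret--Tamagawa \cite{CT1,CT2}. That theorem requires the Lie algebra of the geometric monodromy to be perfect, which need not hold here. It is well known that division points on a constant group violate its conclusion; see for instance the example in \cite[\S1.1]{JSX}. For general representations, \cite{CT2} shows that only finitely many points of bounded degree have a Galois image of codimension at least $3$. This does not control invariant vectors. We follow the strategy of \cite{CT1,CT2} to classify all $\ell$-adic analytic towers of bounded gonality, and then determine which of their arithmetic forms carry infinitely many points of bounded degree.

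Our base is a curve and $\ell$ is fixed. In particular we do not answer \cite[Question 2.2.1]{CC}, which concerns smooth projective families over bases of any dimension. That question is tied to the Bombieri--Lang conjecture, of which a proof has been announced (see \cite[\S1.4]{Tur}). Nothing below depends on this announcement.

\bigskip
\noindent\textbf{Outline of the paper.} In Section \ref{sec:brauer} we relate $\beta_\ell$ to $\ell$-adic cohomology and prove Theorem \ref{thm:example}. Section \ref{sec:towers} classifies towers of bounded gonality. Theorem \ref{thm:main} and Corollary \ref{cor:rational} are proved in Section \ref{sec:proof}.

\bigskip
\noindent\textbf{Notation.} Representations are continuous and finite-dimensional over $\Q_\ell$. If $V$ is a representation of a profinite group, $V^\circ$ denotes the subspace of vectors with open stabilizer. If $T\subset V$ is a stable lattice and $U$ is a closed subgroup, then $(V/T)^U$ is finite if and only if $V^U=0$. We use freely that a compact $\ell$-adic Lie group is topologically finitely generated, that its Frattini subgroup is open, and that its closed subgroups are Lie subgroups.

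\section{Brauer groups of singular varieties}\label{sec:brauer}

\subsection{} Let $Y$ be a variety over a finitely generated field $K$ of characteristic zero. Put $V=H^2(Y_{\overline K},\Q_\ell(1))$. Let $T\subset V$ be the image of $H^2(Y_{\overline K},\Z_\ell(1))$, let $A\subset V$ be the span of the classes of line bundles, and let $\Theta$ be the finite group $H^3(Y_{\overline K},\Z_\ell(1))[\ell^\infty]$. Every line bundle is defined over a finite extension of $K$, so $A\subset V^\circ$.

The group $H^2(Y_{\overline K},\Q_\ell/\Z_\ell(1))$ is an extension of $\Theta$ by $V/T$. By the Kummer sequence, its quotient by $\Pic(Y_{\overline K})\otimes\Q_\ell/\Z_\ell$ is $\Br(Y_{\overline K})[\ell^\infty]$. This gives an exact sequence of $\Gamma_K$-modules
\begin{equation}\label{eq:br}
0\to V/(T+A)\to\Br(Y_{\overline K})[\ell^\infty]\to\Theta\to0.
\end{equation}
Put $b=\dim V$ and $e=|\GL_b(\Z/\ell^2)|$. Every finite subgroup of $\GL_b(\Z_\ell)$ injects into $\GL_b(\Z/\ell^2)$. Hence $\Gamma_K$ acts on $V^\circ$ through a group of order at most $e$.

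The next lemma plays the role of \cite[Proposition 2.1.1]{CC}.

\begin{lemma}\label{lem:compare}
Let $P$ be a $\Gamma_K$-stable subspace with $A\subset P\subset V^\circ$, and put $M=V/(T+P)$. Assume that $M^{\Gamma_K}$ is finite.
\begin{enumerate}
\item We have $\beta_\ell(Y)\leq e^b\,|M^{\Gamma_K}|\,|\Theta|$.
\item The image in $M$ of any element of $(V/T)^{\Gamma_K}$ has order at most $\beta_\ell(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=\Br(Y_{\overline K})[\ell^\infty]$, and let $B_0=(T+P)/(T+A)$, a divisible subgroup of $B$ of corank at most $b$. By \eqref{eq:br}, the index of $B_0^{\Gamma_K}$ in $B^{\Gamma_K}$ is at most $|M^{\Gamma_K}|\,|\Theta|$. The action on $B_0$ factors through a group of order $e'\leq e$. Let $B_1\subset B_0^{\Gamma_K}$ be the image of the norm map of this group. It is divisible and contains $e'B_0^{\Gamma_K}$, so its index in $B_0^{\Gamma_K}$ is at most $e^b$. Hence $B_1$ is the maximal divisible subgroup of $B^{\Gamma_K}$, and (1) follows. Since $B_1$ maps to zero in $M$, so does (2).
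\end{proof}

\begin{lemma}\label{lem:single}
For every $d$, the numbers $\beta_\ell(Y_{K'})$ with $[K':K]\leq d$ are bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:br}, the Pontryagin dual of $\Br(Y_{\overline K})[\ell^\infty]$ is a finitely generated $\Z_\ell$-module. So $\Gamma_K$ acts through a compact $\ell$-adic Lie group, which has finitely many open subgroups of index at most $d$.
\end{proof}

\subsection{} We keep this notation and recall two standard facts. The first is Hilbert's irreducibility theorem, applied to the cover defined by a Frattini subgroup \cite[\S10.6]{Serre}.

\begin{fact}\label{fact:serre}
Let $Z$ be a smooth connected variety over a finitely generated field $k_0$ of characteristic zero, whose function field has degree $\delta$ over a purely transcendental extension of $k_0$. For every representation $\rho$ of $\pi_1(Z)$, there is a closed point $z\in Z$ of degree at most $\delta$ whose Galois group has the same image under $\rho$ as $\pi_1(Z)$.
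\end{fact}

The second is Deligne's theory of weights \cite{Del}; see \cite[\S6]{Jan} for its $\ell$-adic form.

\begin{fact}\label{fact:weights}
The space $V$ has a finite increasing $\Gamma_K$-stable filtration $W_\bullet V$ with $W_{-3}V=0$, whose $i$-th graded piece is a subquotient of a sum of representations $H^a(Z_{\overline K},\Q_\ell(j))$ with $Z$ smooth projective over $K$ and $a-2j=i$. If $Y$ is smooth, then $W_{-1}V=0$.
\end{fact}

By the Weil conjectures, the $i$-th graded piece is pure of weight $i$. Pure representations of different weights have no common nonzero subquotient, even on an open subgroup. The weight of $V_\ell G$ is $-2$ if $G=\Gm$ and $-1$ if $G$ is an elliptic curve.

The following well-known consequence of class field theory allows us to avoid the Tate conjecture.

\begin{lemma}\label{lem:split}
Let $U\subset\Gamma_K$ be an open subgroup, and let $E$ be a subquotient of the representation $V$ of $U$. If $E$ is an extension of two trivial representations, then it is trivial. In particular $(V/V^\circ)^\circ=0$.
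\end{lemma}

\begin{proof}
We may assume $U=\Gamma_K$. Since $E$ has weight $0$, it is a subquotient of $W_0V/W_{-1}V$, hence of a sum of twisted cohomology groups of smooth projective varieties. Spreading these out and applying Fact \ref{fact:serre} over $\Q$, we may assume that $K$ is a number field.

The action on $E$ is given by a continuous homomorphism $\chi$ from $\Gamma_K$ to a $\Q_\ell$-vector space. By local class field theory, $\chi$ is unramified away from $\ell$. At a place above $\ell$, the representation $E$ is Hodge--Tate \cite{Fal88} and all its Hodge--Tate weights are zero, so inertia has finite image \cite{Sen}. Thus $\chi$ is unramified everywhere, and it vanishes because the class group is finite.
\end{proof}

The next lemma is also classical; compare \cite[\S12.1]{KM}.

\begin{lemma}\label{lem:rational}
If $Y$ has rational singularities, then $W_{-1}V=0$.
\end{lemma}

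\begin{proof}
Let $r:\widetilde Y\to Y$ be a resolution. Embed $\overline K$ in $\mathbb C$ and pass to analytic spaces. Since $Y$ is normal, $r_*\Z=\Z$ and $\exp:r_*\cO\to r_*\cO^\times$ is surjective. Hence $R^1r_*\Z$ injects into $R^1r_*\cO=0$. By the Leray spectral sequence, $H^2(Y,\Z)$ injects into $H^2(\widetilde Y,\Z)$. Now apply Fact \ref{fact:weights} to $\widetilde Y$.
\end{proof}

\subsection{} We now construct the pencil of Theorem \ref{thm:example}. The computation of $H^2(Y,\Gm)$ for a normal surface through local Picard groups goes back to Mumford and Grothendieck \cite[\S1]{Gro}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Put $q(x,y)=(x+y)(x+2y)(x+\frac12y)$ and
$$R_t=q(x,y)(x+ty)+q(y,z)(ty+4z)+q(z,x)(4z+x)-x^4-ty^4-4z^4.$$
Let $Y_t$ be the surface $uxyz+R_t(x,y,z)=0$ in $\PP^3$, with coordinates $(x:y:z:u)$. Fix a positive rational number $t\notin\{\frac12,1,2,4,8\}$, write $Y=Y_t$, and work over $\overline\Q$.

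Let $D\subset\PP^2$ be the triangle $xyz=0$. On its sides $z=0$, $x=0$, $y=0$ we use the coordinate $\tau$ equal to $-x/y$, $-y/z$, $-z/x$ respectively. The restrictions of $R_t$ to these sides are the first three terms in its definition. So the curve $R_t=0$ meets $D$ transversally in twelve rational smooth points, given by
$$\tau\in\{1,2,\tfrac12,t\},\qquad\tau\in\{1,2,\tfrac12,\tfrac4t\},\qquad\tau\in\{1,2,\tfrac12,\tfrac14\}.$$
Let $r:\widetilde Y\to Y$ be the blow-up of the triple point $o=(0:0:0:1)$. Projection from $o$ identifies $\widetilde Y$ with the blow-up of $\PP^2$ in the twelve points, and $r^{-1}(o)$ with the strict transform of $D$, which we again call $D$. Hence $o$ is the only singular point of the hypersurface $Y$, and $Y$ is normal. Since $K_Y=0$ and $K_{\widetilde Y}=-D$, the singularity is log canonical.

The \'etale sheaf $R^1r_*\Gm$ is supported at $o$. Its stalk is the Picard group of the base change of $\widetilde Y$ to the henselization of $Y$ at $o$. We claim that restriction from this group to $\Pic(D)$ is bijective. It is surjective because each smooth point of $D$ is cut out by a transversal germ of curve. For injectivity, note that $\cO(-D)|_D=\cO_D(1)$ and $H^1(D,\cO_D(j))=0$ for $j\geq1$. So a trivialization of a line bundle on $D$ lifts to all thickenings of $D$, and hence to the henselization by the theorem on formal functions.

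As $\widetilde Y$ is a smooth projective rational surface, $H^2(\widetilde Y,\Gm)=0$. The Leray spectral sequence therefore gives a Galois-equivariant isomorphism
$$H^2(Y_{\overline\Q},\Gm)\simeq\operatorname{coker}\big(\Pic(\widetilde Y)\to\Pic(D)\big).$$
There is an isomorphism $\Pic(D)\simeq\overline\Q^\times\times\Z^3$ which sends a divisor $\sum n_pp$ supported on the smooth locus to $\prod\tau(p)^{n_p}$ and its multidegree. Indeed, for a divisor of multidegree zero, this product is the obstruction to gluing at the three vertices rational functions on the sides with the given divisor. The group $\Pic(\widetilde Y)$ is generated by the twelve exceptional curves and by the line $x+y+z=0$, which meets each side at $\tau=1$. Its image is therefore $\Lambda\times\Z^3$, where $\Lambda\subset\Q^\times$ is generated by $2$ and $t$. We obtain
$$\Br(Y_{\overline\Q})\simeq(\overline\Q^\times/\Lambda)_{\rm tors}.$$

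Suppose that $a\in\overline\Q^\times$ represents a torsion class fixed by $\Gamma_K$. For $\sigma\in\Gamma_K$, the quotient $\sigma(a)/a$ is a root of unity lying in $\Lambda$, so it equals $1$. Hence
$$\Br(Y_{\overline\Q})^{\Gamma_K}\simeq(K^\times/\Lambda)_{\rm tors}.$$
This group is finite, since its elements are represented by units outside a fixed finite set of places. For $K=\Q$ and $t=3^n$, it is $\Z/2\times\Z/n$, with generators $-1$ and $3$.
\end{proof}

\section{Towers of bounded gonality}\label{sec:towers}

In this section, curves are smooth, projective and connected over $\kb$. The gonality of a curve, or of its function field, is the smallest degree of a nonconstant map to $\PP^1$.

\subsection{} We first show that a tower of constant gonality is pulled back from a tower of rational curves. When the steps are Galois, this is due to Cadoret--Tamagawa \cite{CT2}. The argument below needs no such hypothesis.

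\begin{lemma}\label{lem:pencil}
Let $F_0\subset F_1\subset\cdots$ be function fields of curves. Their gonalities are nondecreasing. If they are all equal, there are rational function fields $L_0\subset L_1\subset\cdots$ over $\kb$ with $L_n\subset F_n$ and $F_n=F_0L_n$.
\end{lemma}

\begin{proof}
Let $p:C'\to C$ be a finite morphism of curves and let $f:C'\to\PP^1$ have degree $\gamma$. The divisors $p_*f^*a$, for $a\in\PP^1$, cover $C$. They belong to the linear system of the norm $N$ of $f^*\cO(1)$. So $N$ has degree $\gamma$ and $h^0(N)\geq2$, which proves the first assertion.

Suppose that $C$ has gonality $\gamma$. Then $N$ has no base point and $h^0(N)=2$, so it defines a map $g:C\to\PP^1$. Each divisor $p_*f^*a$ is a fiber of $g$. Thus $g\circ p$ is constant on the fibers of $f$, that is, $g\in\kb(f)$. A general fiber of $g$ is reduced, so $p$ is injective on a general fiber of $f$. Hence $\kb(C')=\kb(C)(f)$.

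Now let $C_n$ be the curve with function field $F_n$, and suppose that all the $C_n$ have gonality $\gamma$. The line bundles of degree $\gamma$ with $h^0\geq2$ form a nonempty closed subset $Z_n$ of $\Pic^\gamma(C_n)$, and the norm maps $Z_{n+1}$ to $Z_n$. For fixed $n$, the images of the $Z_m$ in $Z_n$ are closed and decreasing, so they stabilize. Therefore $\varprojlim Z_n(\kb)$ is nonempty. Choose an element, and let $L_n$ be the subfield defined by its $n$-th pencil.
\end{proof}

\subsection{} We call an algebraic extension \emph{analytic} if it is contained in a Galois extension whose group is an $\ell$-adic Lie group. The limiting Riemann--Hurwitz argument in the next proof is modeled on \cite{CT1}.

\begin{proposition}\label{prop:tower}
Let $F_0$ be the function field of a curve. Let $F_\infty/F_0$ be an infinite analytic extension whose finite subextensions have bounded gonality. Then there are a finite extension $F_0'$ of $F_0$, a group $G$ over $\kb$ which is $\Gm$ or an elliptic curve, and a nonconstant $f\in G(F'_0)$, such that $F_\infty$ is contained in the field generated over $F'_0$ by the $\ell$-power division points of $f$.
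\end{proposition}

\begin{proof}
Write $F_\infty$ as an increasing union of finite extensions $F_n$. After discarding finitely many of them, their gonality is constant. Let $L_n$ be given by Lemma \ref{lem:pencil} and put $L_\infty=\bigcup L_n$, so that $F_\infty=F_0L_\infty$. The extension $L_\infty/L_0$ is infinite. It is also analytic. Indeed, a Galois extension of $F_0$ has finitely many conjugates over $L_0$, and if its group is a Lie group, then the group of their compositum has an open subgroup which embeds in a finite product of Lie groups.

Let $\widetilde L$ be the Galois closure of $L_\infty/L_0$ and let $Q$ be its group. Let $U_n$ and $H$ be the subgroups fixing $L_n$ and $L_\infty$. The subgroups
$$N_n=\bigcap_{u\in U_n}uHu^{-1}$$
are closed and increasing. The closure of their union has an open Frattini subgroup, so it equals $N_n$ for $n$ large. Replacing $L_0$ by such an $L_n$, and $Q$ by $U_n/N_n$, we may assume that all the $N_n$ are trivial.

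Give $\Omega=Q/H$ its invariant probability measure. We claim that the fixed locus of any $\tau\neq1$ in $Q$ has measure zero. Its interior is empty: otherwise a conjugate of $\tau$ would fix some $U_n/H$ pointwise, and so would lie in $N_n$. Its preimage in $Q$ is $\{g:g^{-1}\tau g\in H\}$, which is locally the common zero set of finitely many convergent power series. These are not all zero since the interior is empty. The zero set of a nonzero convergent power series has measure zero, and the claim follows.

For a place $x$ of $L_0$, let $\tau_x\in Q$ be a topological generator of an inertia group, and let $e_x\leq\infty$ be its order. Let $r_n(x)$ be the number of places of $L_n$ above $x$. If $o_n(\omega)$ denotes the length of the $\tau_x$-orbit of the image of $\omega\in\Omega$ in $Q/U_n$, then
$$\frac{r_n(x)}{[L_n:L_0]}=\int_\Omega\frac{d\omega}{o_n(\omega)}.$$
By the claim, $o_n(\omega)$ tends to $e_x$ for almost every $\omega$, so the integral tends to $1/e_x$. Since $L_n$ has genus zero, the Riemann--Hurwitz formula gives $\sum_x\big(1-r_n(x)/[L_n:L_0]\big)<2$. In the limit,
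$$\sum_x\Big(1-\frac1{e_x}\Big)\leq2.$$

So there are at most four branch points, and $Q$ is topologically generated by elements of orders $e_x$ with product $1$. If the inequality were strict, $Q$ would be finite, by the classification of spherical signatures. Hence the $e_x>1$ form one of the lists
$$(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
In each case the complement in $\PP^1$ of the points with $e_x=\infty$ has a finite cyclic cover $G$ with ramification index $e_x$ above each $x$. It is $\Gm$ in the first two cases and an elliptic curve in the others. By Abhyankar's lemma, $\widetilde L\,\kb(G)$ is unramified over $G$. Its group over $\kb(G)$ is thus a quotient of $\pi_1(G)=\prod_pT_pG$. As it is an $\ell$-adic Lie group, its prime-to-$\ell$ part is finite. So $\widetilde L$ lies in a finite extension of the field generated by the $\ell$-power division points of the generic point $f$ of $G$. Since $F_\infty=F_0L_\infty$, the proposition follows.
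\end{proof}

\section{Proof of Theorem \ref{thm:main} and its corollary}\label{sec:proof}

\subsection{} Fix $\kb\subset\Fb$ and put $\Delta=\Gamma_{F\kb}$. Let $S_{\leq d}$ be the set of pairs consisting of a field $K\subset\kb$ of degree at most $d$ over $k$ and a point $s\in S(K)$. We denote such a pair by $s$. It defines a valuation of $F\kb$. Extend this valuation to $\Fb$, and let $D_s$ be its stabilizer in $\Gamma_{FK}$. The group $D_s$ surjects onto $\Gamma_K$, and acts through $\Gamma_K$ on every representation of $\pi_1(S)$.

Our Diophantine input is the following consequence, due to Frey \cite{Frey}, of Faltings' theorem on subvarieties of abelian varieties \cite{Fal94}. It is used in the same form in \cite{CT2}.

\begin{fact}\label{fact:frey}
Let $C$ be a smooth geometrically connected curve over a finitely generated field of characteristic zero. If $C$ has infinitely many closed points of degree at most $d$, then its geometric gonality is at most $2d$.
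\end{fact}

The next two propositions hold for any representation of $\pi_1(S)$.

\begin{proposition}\label{prop:direct}
Let $V$ be a representation of $\pi_1(S)$ with $V^\circ=0$, and let $T$ be a stable lattice. Let $(s_n)$ be a sequence in $S_{\leq d}$ with pairwise distinct images in $S$, such that $(V/T)^{D_{s_n}}$ has an element of order $\ell^n$. Then there are a Kummer representation $\cK$, an integer $m\geq1$ and an equivariant map $\Sym^m\cK\to V$ of rank at least $2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the tower.} Choose $w_n\in T\smallsetminus\ell T$ fixed by $D_{s_n}$ modulo $\ell^n$. By compactness, after passing to a subsequence and renumbering, there is a single nonzero $w\in T$ which is fixed by $D_{s_n}$ modulo $\ell^n$ for all $n$. Let $\Pi_j\subset\Gamma_F$ be the stabilizer of $w$ modulo $\ell^j$, and let $H=\bigcap\Pi_j$ be the stabilizer of $w$.

For $n\geq j$, the point $s_n$ lifts to the connected cover $S_j$ of $S$ defined by $\Pi_j$. So $S_j$ has infinitely many closed points of degree at most $d$ over $k$. Its field of constants therefore has degree at most $d$, and its geometric components have gonality at most $2d$ by Fact \ref{fact:frey}. The image of $H$ in $\Gamma_k$ is the intersection of the images of the $\Pi_j$, so it is open. But $H$ is not open, since $V^\circ=0$. Hence $H\cap\Delta$ has infinite index in $\Delta$, and Proposition \ref{prop:tower} applies to its fixed field.

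After descending to a finite extension of $k$, we obtain $F'$, $k'$, $G$ and $f$ as in the introduction, with the following property. Put
$$\Gamma'=\Gamma_{F'},\qquad\Delta'=\Delta\cap\Gamma',\qquad H'=H\cap\Gamma',$$
and let $\kappa:\Gamma'\to T_\ell G$ be a Kummer cocycle of $f$. Then the kernel of the homomorphism $\kappa|_{\Delta'}$ is contained in $H'$. The image of this homomorphism is open because $f$ is nonconstant. Enlarging the field of constants, we may assume that $H'$ surjects onto $\Gamma_{k'}$, that is, $\Gamma'=\Delta'H'$.

\smallskip
\emph{Step 2: the constant class.} The submodule $T_1=\kappa(H'\cap\Delta')$ of $T_\ell G$ is stable under $\Gamma_{k'}$ and is not open. Modulo $T_1$, the restriction of $\kappa$ to $H'$ factors through a cocycle
$$\xi:\Gamma_{k'}\to T_\ell G/T_1.$$
We claim that, for some integer $a\geq1$, the class of $a\xi$ is the image of $\kappa(c)$ for some $c\in\widehat{G(k')}$. If $G=\Gm$, then $T_1=0$ and Kummer theory gives the claim with $a=1$.

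Suppose that $G$ is an elliptic curve. Let $K'_n$ be the fixed field of the image of $D_{s_n}\cap\Gamma'$ in $\Gamma_{k'}$. Its degree is bounded, so we may assume that $a=[K'_n:k']$ does not depend on $n$. Let $y_n\in G(K'_n)$ be the reduction of $f$ at the valuation defining $D_{s_n}$. Reduction $G(\Fb)\to G(\kb)$ is equivariant for $D_{s_n}\cap\Gamma'$ and is the identity on torsion points. So the restriction of $\kappa$ to $D_{s_n}\cap\Gamma'$ is inflated from a Kummer cocycle of $y_n$.

Fix $j$ and put $A_j=T_\ell G/(T_1+\ell^jT_\ell G)$. The elements of $\Gamma'$ on which $\kappa$ and $\xi$ agree in $A_j$ form an open subgroup containing $H'$. For $n$ large, this subgroup contains $\P\!_{\,}$%
\unskip\hspace{0pt}$\,$\ignorespaces
the group $\Pi_n\cap\Gamma'$, and hence $D_{s_n}\cap\Gamma'$. Thus $\kappa(y_n)$ equals the restriction of $\xi$ in $H^1(\Gamma_{K'_n},A_j)$. Taking corestrictions gives
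$$\kappa(\operatorname{Tr}_{K'_n/k'}y_n)=a\xi\quad\text{in }H^1(\Gamma_{k'},A_j).$$
The group $G(k')$ is finitely generated, so these traces have a cluster point $c\in\widehat{G(k')}$. Then $\kappa(c)=a\xi$ in $H^1(\Gamma_{k'},A_j)$ for all $j$. As the $A_j$ are finite, the same holds in $H^1(\Gamma_{k'},T_\ell G/T_1)$. This proves the claim.

Choose a cocycle $\kappa_c$ representing $\kappa(c)$ which is equal to $a\xi$ modulo $T_1$, and put $\theta=a\kappa-\kappa_c$. Then $\theta(H')\subset T_1$ and $\theta|_{\Delta'}=a\kappa|_{\Delta'}$. The Kummer representation $\cK=\cK(af,c)$ is the space $V_\ell G\oplus\Q_\ell\epsilon$, with $\sigma\epsilon=\epsilon+\theta(\sigma)$.

\smallskip
\emph{Step 3: the map.} Let $E\subset V$ be the span of $\Gamma'w=\Delta'w$. The subgroup $H'\cap\Delta'$ contains the kernel of $\kappa|_{\Delta'}$, so it is normal in $\Delta'$ and acts trivially on $E$. In particular $\Delta'$ acts on $E$ through the open subgroup $\theta(\Delta')$ of $T_\ell G$. Differentiating this action, we get a linear map $\nu:V_\ell G\to\operatorname{End}(E)$ with commuting values, such that
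$$\nu(T_1)=0,\qquad\nu(\sigma v)=\sigma\nu(v)\sigma^{-1}\quad(\sigma\in\Gamma').$$
The simultaneous eigenvalues of $\nu$ are finitely many linear forms $V_\ell G\to\overline\Q_\ell$, which $\Gamma'$ permutes. They vanish because $V_\ell G$ has nonzero weight. So the operators $\nu(v)$ are nilpotent.

For $j$ large, every element $\delta$ of $\Delta''=\Delta'\cap\theta^{-1}(\ell^jT_\ell G)$ acts on $E$ by $\exp\nu(\theta(\delta))$. The subgroup $\Delta''$ is normal in $\Gamma'$, and $\Gamma''=\Delta''H'$ is open in $\Gamma'$. For $\sigma=\delta h\in\Gamma''$ we have $\theta(\sigma)=\theta(\delta)+\theta(h)$ and $\nu(\theta(h))=0$. Therefore
\begin{equation}\label{eq:exp}
\sigma w=\exp\big(\nu(\theta(\sigma))\big)w\qquad(\sigma\in\Gamma'').
\end{equation}
The map $v\mapsto\exp(\nu(v))w$ is polynomial, of degree at most some $m\geq1$. So there is a unique linear map $\Phi:\Sym^m\cK\to V$ such that
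$$\Phi\big((\epsilon+v)^m\big)=\exp(\nu(v))w\qquad(v\in V_\ell G).$$
For $\sigma\in\Gamma''$, equation \eqref{eq:exp} gives
$$\Phi\big(\sigma(\epsilon+v)^m\big)=\exp\big(\nu(\sigma v)+\nu(\theta(\sigma))\big)w=\exp(\nu(\sigma v))\,\sigma w=\sigma\exp(\nu(v))w.$$
So $\Phi$ is $\Gamma''$-equivariant. If it had rank $1$, the nilpotent operators $\nu(v)$ would kill $w$, and \eqref{eq:exp} would give $w\in V^\circ=0$. Hence $\Phi$ has rank at least $2$. Finally, the restriction of $\cK$ to $\Gamma''$ is again a Kummer representation.
\end{proof}

\subsection{} Conversely, a Kummer representation produces large invariants, even at points with open Galois image.

\begin{proposition}\label{prop:converse}
Let $\rho:\pi_1(S)\to\GL(V)$ be a representation with a stable lattice $T$, and let $\Phi:\Sym^m\cK(f,c)\to V$ be an equivariant map of rank at least $2$. Then there are $d\geq1$ and $w\in T\smallsetminus V^\circ$ with the following property. For every $n$ there are $s_n\in S_{\leq d}$ and a choice of $D_{s_n}$ such that $D_{s_n}$ fixes $w$ modulo $\ell^n$ and $\rho(D_{s_n})$ is open in $\rho(\pi_1(S))$.
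\end{proposition}

\begin{proof}
Write $\cK(f,c)=V_\ell G\oplus\Q_\ell\epsilon$ with $\sigma\epsilon=\epsilon+\theta(\sigma)$, where the cocycle $\theta:\Gamma_{F'}\to T_\ell G$ represents $\kappa(f)-\kappa(c)$. Scale $\Phi$ so that it maps $\Sym^m(T_\ell G\oplus\Z_\ell\epsilon)$ into $T$, and put $w=\Phi(\epsilon^m)$. Then
$$\sigma w=\Phi\big((\epsilon+\theta(\sigma))^m\big).$$
The image under $\theta$ of any open subgroup contains a neighborhood of $0$, since $f$ is nonconstant. So the orbit of $w$ under such a subgroup spans the image of $\Phi$. Hence $w\notin V^\circ$.

Let $c_n\in G(k')$ represent $c$ modulo $\ell^n$. There is $y\in G(\Fb)$ with $\ell^ny=f-c_n$ such that $\theta(\sigma)$ reduces to $\sigma y-y$ modulo $\ell^n$. So $\Gamma_{F'(y)}$ fixes $w$ modulo $\ell^n$. The field $k'(y)$ contains $k'(f)$ and is isomorphic to $k'(G)$. Consequently $F'(y)$ has degree at most
$$\delta=2\,[F':k'(f)]$$
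over a rational function field over $k'$, and $\delta$ does not depend on $n$. Apply Fact \ref{fact:serre} to the normalization of $S$ in $F'(y)$. It gives a point of degree at most $d=\delta\,[k':k]$ over $k$ whose Galois group has image $\rho(\Gamma_{F'(y)})$. Let $s_n$ be its image in $S$, viewed over the same field.
\end{proof}

\subsection{} We now apply these results to the second cohomology of a family.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:single}, removing finitely many closed points from $S$ does not affect (1), and it clearly does not affect (2). By generic base change \cite[Th.\ finitude, 1.9]{SGA}, we may thus assume that the sheaves $R^i\pi_*\Z/\ell$ are locally constant and commute with base change. The same then holds for $\Z/\ell^n$, by induction on $n$. So specialization gives $D_s$-equivariant isomorphisms
$$H^i(X_{s,\kb},\Z_\ell(1))\simeq H^i(X_{\Fb},\Z_\ell(1)).$$
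Let $V$, $T$, $\Theta$, $b$ and $e$ be attached to the generic fiber as in Section \ref{sec:brauer}. They serve for all fibers. Only the span $A_s\subset V$ of the classes of line bundles on $X_{s,\kb}$ depends on $s$. Let $V^\circ$ refer to the action of $\Gamma_F$, and put
$$\overline V=V/V^\circ,\qquad M=V/(T+V^\circ).$$
By Lemma \ref{lem:split} for the generic fiber, $\overline V^\circ=0$.

\smallskip
$(1)\Rightarrow(2)$. Suppose that $\pi$ is of Kummer type, and let $d$, $w$ and $s_n$ be given by Proposition \ref{prop:converse}. Since $D_{s_n}$ has open image, $A_{s_n}\subset V^\circ$ and $M^{D_{s_n}}$ is finite. The class of $\ell^{-n}w$ in $V/T$ is fixed by $D_{s_n}$. The order of its image in $M$ tends to infinity because $w\notin V^\circ$. By Lemma \ref{lem:compare}(2), with $P=V^\circ$, the numbers $\beta_\ell(X_{s_n})$ tend to infinity.

\smallskip
$(2)\Rightarrow(1)$. We claim that for every $d$ there are a constant $B_d$ and a finite set $\Sigma_d$ of closed points such that $|M^{D_s}|\leq B_d$ for every $s\in S_{\leq d}$ not lying over $\Sigma_d$.

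Suppose not. As $M$ has finite corank, Proposition \ref{prop:direct} applies to $\overline V$. It gives an equivariant map $\Phi:\Sym^m\cK\to\overline V$ of rank at least $2$. Contraction with $\cK\to\Q_\ell$ yields exact sequences
$$0\to\Sym^jV_\ell G\to\Sym^j\cK\to\Sym^{j-1}\cK\to0,$$
whose left term is pure of weight at most $-j$. The weights of $\overline V$ are at least $-2$. So $\Phi$ factors through $\Sym^2\cK$ if $m\geq2$, and if $m=1$ we compose it with $\Sym^2\cK\to\cK$. We may thus take $m=2$.

We now lift $\Phi$ to $V$. Enlarge $F'$ so that $\Gamma_{F'}$ acts trivially on $V^\circ$. Let $\overline E$ be the image of $\Phi$ and let $E\subset V$ be its preimage. The subspace $W_{-1}E$ meets $V^\circ$ trivially and maps isomorphically onto $W_{-1}\overline E$. Moreover $\overline E/W_{-1}\overline E$ is a quotient of $\Q_\ell$. So $E/W_{-1}E$ is an extension of a trivial representation by $V^\circ$, and it is trivial by Lemma \ref{lem:split}. Choose a complement to $V^\circ$ in it. The preimage of this complement in $E$ is a subrepresentation mapping isomorphically onto $\overline E$. Hence $\Phi$ lifts to $V$, which contradicts (2). The claim is proved.

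Let $s\in S(K)$, with $[K:k]\leq d$, be a point not lying over $\Sigma_{de}$. There is an extension $K'/K$ of degree at most $e$ whose Galois group fixes $A_s$. By the claim for the pair $(K',s)$, we have $|M^{\Gamma_{K'}}|\leq B_{de}$. In particular $\overline V^{\Gamma_{K'}}=0$, so $A_s\subset V^\circ$. Lemma \ref{lem:compare}(1), with $P=V^\circ$, gives
$$\beta_\ell(X_s)\leq e^b\,B_{de}\,|\Theta|.$$
The points lying over the finite set $\Sigma_{de}$ are covered by Lemma \ref{lem:single}.
\end{proof}

\subsection{} It remains to check the criterion in the two geometric cases.

\begin{proof}[Proof of Corollary \ref{cor:rational}]
Suppose that $\Phi:\Sym^2\cK(f,c)\to V$ has rank at least $2$, and let $E$ be its image. The weights of $\Sym^2\cK(f,c)$ are nonpositive and its weight zero part has dimension $1$. So $W_{-1}E$ is a nonzero subspace of $W_{-1}V$. In case (a), this contradicts Lemma \ref{lem:rational}.

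In case (b), let $\widetilde Y\to X_{\Fb}$ be the resolution and let $Z=\bigcup Z_i$ be its exceptional divisor. Enlarge $F'$ so that they are all defined over $F'$. The Leray spectral sequence gives an exact sequence
$$H^1(Z,\Q_\ell(1))\to V\to H^2(\widetilde Y,\Q_\ell(1)),$$
whose last term has nonnegative weights. Since the dual graph has no cycle, the first term is $V_\ell J$, where $J$ is the product of the Jacobians of the $Z_i$. Thus $W_{-1}E$ is a subquotient of $V_\ell J$, and in particular it is pure of weight $-1$. It follows that $G$ is an elliptic curve and that $W_{-1}E$ is a quotient of $V_\ell G$.

By Faltings' semisimplicity and isogeny theorems over finitely generated fields \cite[Chapter VI]{FW}, two abelian varieties whose Tate modules have a common nonzero subquotient admit a nonzero homomorphism. So there is a nonzero homomorphism $J\to G_{F'}$, and some $Z_i$ dominates $G$. This contradicts the assumption in (b).
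\end{proof}

\end{document}
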